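\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{\upharpoonright}
\newcommand{\cont}{\mathfrak c}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\begin{document}

\begin{center}
{\Large\bf $G_\delta$-Subspaces of Subcompact Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
We give a negative answer to de Groot's question whether subcompactness passes to $G_\delta$-subspaces. In \S1 we show that the $G_\delta$-subspaces of subcompact spaces are exactly the regular domain representable spaces. In \S2 we deduce, in ZFC, that deleting countably many isolated points from a zero-dimensional subcompact space can destroy subcompactness. The resulting subspace is closed and nowhere dense. The variant of the question for dense $G_\delta$-subspaces is not settled here.
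\end{quote}

\section{Introduction}

In 1963 J. de Groot [G] introduced subcompactness as a common generalization of local compactness and complete metrizability. The following question goes back to that paper: {\em Is every $G_\delta$-subspace of a subcompact space subcompact?} It has been asked both for arbitrary and for dense $G_\delta$-subspaces; see [BL2], [FTY] and [FY2]. We show that the answer for arbitrary $G_\delta$-subspaces is no, and we determine which spaces occur as such subspaces. All spaces below are nonempty, regular and $T_1$.

A nonempty family $\mathcal F$ of nonempty open sets is a {\em filter base} if for all $U,V\in\mathcal F$ there is $W\in\mathcal F$ with $W\subseteq U\cap V$. It is a {\em regular} filter base if $W$ can always be chosen with $\overline W\subseteq U\cap V$. A space is {\em subcompact} if it has a base $\mathcal B$ of nonempty open sets such that every regular filter base $\mathcal F\subseteq\mathcal B$ has nonempty intersection. We then call $\mathcal B$ a subcompact base.

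The earlier results on the question that we know of are all positive. Open subspaces of subcompact spaces are subcompact. Fleissner, Tkachuk and Yengulalp [FTY] proved that scattered spaces are subcompact, and so are complements of countable sets in linearly ordered or $\omega$-monolithic compact spaces. Van Mill and Tkachuk [MT] proved subcompactness for $G_\delta$-subsets of dyadic compact spaces, for \v Cech-complete spaces with a dense $\sigma$-compact subspace, and for complements of countable sets in compact spaces of countable tightness.

A weaker completeness property comes from domain theory. A triple $(Q,\ll,B)$ {\em represents} a space $X$ if
\begin{itemize}
\item[(R1)] $B$ maps $Q$ onto a base of nonempty open subsets of $X$;
\item[(R2)] $\ll$ is a transitive relation on $Q$;
\item[(R3)] $p\ll q$ implies $B(q)\subseteq B(p)$;
\item[(R4)] for each $x\in X$ the set $\{q\in Q:x\in B(q)\}$ is directed by $\ll$;
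\item[(R5)] $\bigcap_{q\in D}B(q)\neq\emptyset$ for each nonempty $D\subseteq Q$ directed by $\ll$.
\end{itemize}
Here $D$ is directed by $\ll$ if for all $p_0,p_1\in D$ there is $q\in D$ with $p_0\ll q$ and $p_1\ll q$. We call $X$ {\em domain representable} if some triple represents it. By Fleissner and Yengulalp [FY1] this is equivalent to $X$ being the space of maximal points of a continuous directed complete poset. (They also require $\ll$ to be antisymmetric, which makes no difference; see [BK].) Our proofs use only (R1)--(R5).

Subcompact spaces are domain representable, and domain representability passes to $G_\delta$-subspaces and to retracts ([BL1], [BL2], [OV]). The work closest to ours is [FY2], where Fleissner and Yengulalp extend a space of Debs [D] to a domain representable space that is not subcompact. The new step here is to embed every domain representable space as a $G_\delta$ in a subcompact one.

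The difficulty is that an inclusion $B(q)\subseteq B(p)$ says nothing about the indices $p$ and $q$. We overcome it with a device resembling one of Jin and Shelah [JS, Theorem 2]. To make a Loeb space compact, they cut each internal set down by a set built from an independent sequence, chosen according to the index of the internal set. The cuts then restrict which indices can occur together in a family with the finite intersection property. We cut basic neighbourhoods down by members of an independent family indexed by $Q$, and the cuts force the indices in a filter base to form a directed set. Related devices are the coding of strategies in [GT] and the use of a large Cantor cube as a factor to obtain bases whose members have few supersets (see [M]).

The results of \S1 produce subcompact spaces.

{\em Theorem 3}: If $X$ is domain representable and $\kappa\geqslant w(X)$ is infinite, then $X\times{}^\kappa2$ is subcompact.

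{\em Corollary 5}: A space is a $G_\delta$-subspace of a subcompact space if and only if it is a retract of a subcompact space, if and only if it is domain representable.

{\em Corollary 6}: Every Tychonoff domain representable space of weight at most $\cont$ is obtained from a Tychonoff subcompact space by deleting countably many isolated points.

The results of \S2 give the counterexamples.

{\em Theorem 9}: There are a separable zero-dimensional subcompact space $Z$ and a countable set $I$ of isolated points of $Z$ such that the closed $G_\delta$-subspace $Z\smallsetminus I$ is not subcompact.

{\em Corollary 10}: Subcompactness passes neither to factors of products nor to retracts.

\medskip

We work in ZFC. The weight of $X$ is $w(X)$, and $\cont=2^{\aleph_0}$. For a set $S$ the Cantor cube is ${}^S2$, and for a finite partial function $s$ from $S$ to $2$ we put $[s]=\{z\in{}^S2:s\subseteq z\}$. The constant function with value $0$ on a set $F$ is $0_F$. The ordinal $\omega+1$ carries the order topology. Standard facts of general topology can be found in [E].

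\section{Towards Subcompactness}

Two facts about a triple $(Q,\ll,B)$ representing $X$ will be needed. Write $p\leqslant q$ if $p\ll q$ or $p=q$.

\medskip

{\bf Fact 1}: If $D\subseteq Q$ is nonempty and directed by $\leqslant$, then $\bigcap_{q\in D}B(q)\neq\emptyset$.

\medskip

{\bf Fact 2}: If $\kappa\geqslant w(X)$ is infinite, then $X$ is represented by a triple whose index set has cardinality $\kappa$.

\medskip

For Fact 1, suppose first that some $q\in D$ satisfies $p\leqslant q$ for all $p\in D$. Then the intersection is $B(q)$. Suppose there is no such element, and let $p_0,p_1\in D$. Choose $q\in D$ with $p_0,p_1\leqslant q$, then $r\in D$ with $r\not\leqslant q$, and then $q'\in D$ with $q,r\leqslant q'$. Since $q'\neq q$, we have $q\ll q'$, and hence $p_0,p_1\ll q'$. So (R5) applies.

For Fact 2, choose $Q_0\subseteq Q$ of cardinality at most $\kappa$ whose image under $B$ is a base. Suppose $Q_n$ is given. By (R4), for $p_0,p_1\in Q_n$ the sets $B(q)$ with $p_0,p_1\ll q$ cover $B(p_0)\cap B(p_1)$. At most $\kappa$ of them suffice, because $w(X)\leqslant\kappa$. Adding their indices to $Q_n$, for all pairs $p_0,p_1$, gives $Q_{n+1}$. The restriction of the triple to $Q'=\bigcup_nQ_n$ represents $X$. Finally pass to $Q'\times\kappa$, with the relation and the map read off from the first coordinate.

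\begin{definition}
Let $(Q,\ll,B)$ represent $X$. A {\em label} is a pair $(q,F)$ such that

(1) $F$ is a finite subset of $Q$ and $q\in F$,

(2) if $p\in F$ and $B(q)\subseteq B(p)$, then $p\leqslant q$.
\end{definition}

\begin{lemma}
Let $(Q,\ll,B)$ represent $X$.

(a) If $U$ is open, $x\in U$ and $E\subseteq Q$ is finite, then there is a label $(q,F)$ with $x\in B(q)\subseteq U$ and $E\subseteq F$.

(b) Let $\mathcal L$ be a nonempty set of labels. Suppose that for all $(q_0,F_0)$ and $(q_1,F_1)$ in $\mathcal L$ there is $(q,F)\in\mathcal L$ with
\[B(q)\subseteq B(q_0)\cap B(q_1)\quad\mbox{and}\quad F_0\cup F_1\subseteq F.\]
Then $\bigcap\{B(q):(q,F)\in\mathcal L\}\neq\emptyset$.
\end{lemma}

\noindent{\bf Proof:}\quad
(a) Choose $p_0$ with $x\in B(p_0)\subseteq U$. By (R4) and (R2) there is $q$ with $x\in B(q)$ such that $p_0\ll q$, and $p\ll q$ for every $p\in E$ with $x\in B(p)$. Then $B(q)\subseteq U$ by (R3). Put $F=E\cup\{q\}$. If $p\in E$ and $B(q)\subseteq B(p)$, then $x\in B(p)$, so $p\ll q$. Thus $(q,F)$ is a label.

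(b) With the notation of the hypothesis, $q_i\in F_i\subseteq F$ and $B(q)\subseteq B(q_i)$ for $i=0,1$. Since $(q,F)$ is a label, $q_0,q_1\leqslant q$. So the first coordinates of the members of $\mathcal L$ form a set directed by $\leqslant$, and Fact 1 applies. \quad$\Box$

\medskip

In the next two theorems we attach labels to basic open sets so that any inclusion between two of these sets implies the inclusions required in (b).

\begin{theorem}
Suppose $X$ is domain representable and $\kappa\geqslant w(X)$ is infinite. Then $X\times{}^\kappa2$ is subcompact.
\end{theorem}

\noindent{\bf Proof:}\quad
By Fact 2 we may take a representing triple $(Q,\ll,B)$ with $Q=\kappa$. Let
\[\mathcal B=\{B(q)\times[s]:(q,F)\mbox{ is a label and }s\in{}^F2\}.\]
A point $(x,z)$ has a neighbourhood base of sets $U\times[z\res E]$ with $E$ finite. For such a set, Lemma 2(a) gives a label $(q,F)$ with
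\[(x,z)\in B(q)\times[z\res F]\subseteq U\times[z\res E].\]
So $\mathcal B$ is a base.

Let $\mathcal F\subseteq\mathcal B$ be a filter base. For each $V\in\mathcal F$ fix a label $(q_V,F_V)$ and $s_V\in{}^{F_V}2$ with $V=B(q_V)\times[s_V]$. If $W\subseteq V$, then $B(q_W)\subseteq B(q_V)$ and $[s_W]\subseteq[s_V]$. The second inclusion means that $s_V\subseteq s_W$, so $F_V\subseteq F_W$. By Lemma 2(b) there is a point $x$ in all the sets $B(q_V)$. The functions $s_V$ are pairwise compatible, so some $z\in{}^\kappa2$ extends all of them. Then $(x,z)\in\bigcap\mathcal F$. \quad$\Box$

\medskip

The copy $X\times\{0_\kappa\}$ of $X$ is not a $G_\delta$ in this product when $\kappa$ is uncountable. To obtain a $G_\delta$ we move the independent family onto countably many layers of isolated points.

\begin{theorem}
Suppose $(Q,\ll,B)$ represents $X$, the space $X$ is a subspace of a space $K$, and $D$ is dense in $K\times{}^Q2$. Then there is a topology on the disjoint union $Z=X\cup(D\times\omega)$ such that

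(1) $X$, with its given topology, is a closed $G_\delta$-subspace of $Z$,

(2) the points of $D\times\omega$ are isolated and form a dense set,

(3) $Z$ is subcompact.

\noindent The space $Z$ is Tychonoff if $K$ is, and zero-dimensional if $K$ is. If $K=X$, then $X$ is a retract of $Z$.
\end{theorem}

\noindent{\bf Proof:}\quad
Identify $x\in X$ with $(x,0_Q,\omega)$, so that
\[Z\subseteq K\times{}^Q2\times(\omega+1).\]
Give $Z$ the topology generated by the subspace topology together with the singletons of the points of $D\times\omega$. For $O$ open in $K$, $F\subseteq Q$ finite and $n\in\omega$, put
\[N(O,F,n)=Z\cap\bigl(O\times[0_F]\times[n,\omega]\bigr).\]
Then $N(O,F,n)\cap X=O\cap X$, and the sets $N(O,F,n)$ with $x\in O$ form a neighbourhood base at $x\in X$. In particular $X$ keeps its topology.

The new topology is finer than the subspace topology. The points of $X$ have the same neighbourhoods as before, and every other point is now clopen. Hence $Z$ is regular and $T_1$, and it is Tychonoff or zero-dimensional whenever $K$ is.

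The third coordinate is a continuous map from $Z$ to $\omega+1$, and $X$ is the preimage of the point $\omega$. This proves (1). If $O\neq\emptyset$, then $O\times[0_F]$ contains some $d\in D$, and $(d,n)\in N(O,F,n)$. This proves (2). If $K=X$, the first coordinate is a retraction onto $X$.

It remains to prove (3).

\medskip

{\bf Claim 4.1}\quad If $O\neq\emptyset$ and $N(O,F,n)\subseteq N(O',F',n')$, then $O\cap X\subseteq O'\cap X$ and $F'\subseteq F$.

Proof of Claim 4.1:\quad Intersecting with $X$ gives the first assertion. Suppose that $p\in F'\smallsetminus F$. The open set
\[O\times[\,0_F\cup\{(p,1)\}\,]\]
is nonempty, so it contains some $d\in D$. Then $(d,n)$ belongs to $N(O,F,n)$ but not to $N(O',F',n')$, a contradiction. \quad$\Box$ (Claim 4.1)

\medskip

Let $\mathcal B$ consist of the singletons of the points of $D\times\omega$, together with all sets $N(O,F,n)$ such that $O\cap X=B(q)$ for some label $(q,F)$.

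\medskip

{\bf Claim 4.2}\quad $\mathcal B$ is a base of $Z$, and every filter base contained in $\mathcal B$ has nonempty intersection.

Proof of Claim 4.2:\quad Let $x\in X\cap N(O_0,E,n)$. By Lemma 2(a) there is a label $(q,F)$ with $x\in B(q)\subseteq O_0\cap X$ and $E\subseteq F$. Choose an open set $O\subseteq O_0$ of $K$ with $O\cap X=B(q)$. Then $N(O,F,n)\in\mathcal B$ and
\[x\in N(O,F,n)\subseteq N(O_0,E,n).\]
So $\mathcal B$ is a base.

Let $\mathcal F\subseteq\mathcal B$ be a filter base. If $\mathcal F$ contains a singleton, then every member of $\mathcal F$ meets that singleton, and we are done. Otherwise write each $V\in\mathcal F$ as $N(O_V,F_V,n_V)$, where $(q_V,F_V)$ is a label and $O_V\cap X=B(q_V)$. By Claim 4.1, if $V,W\in\mathcal F$ and $W\subseteq V$, then $B(q_W)\subseteq B(q_V)$ and $F_V\subseteq F_W$. So Lemma 2(b) gives
\[X\cap\bigcap\mathcal F=\bigcap_{V\in\mathcal F}B(q_V)\neq\emptyset.\]
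This proves the claim and the theorem. \quad$\Box$

\medskip

\noindent{\bf Remark:}\quad For $p\in Q$ let $A_p=\{(k,z)\in D:z(p)=0\}$. The density of $D$ says that $\langle A_p:p\in Q\rangle$ is independent over every nonempty open subset of $K$. The neighbourhood $N(O,F,n)$ is $N(O,\emptyset,n)$ cut down by the sets $A_p$ with $p\in F$. The cut removes no point of $X$, but it records $F$.

\begin{corollary}
For a space $X$ the following are equivalent.

(a) $X$ is domain representable.

(b) $X\times{}^\kappa2$ is subcompact for some $\kappa$.

(c) $X$ is a retract of a subcompact space.

(d) $X$ is a $G_\delta$-subspace of a subcompact space.

(e) $X$ is a closed $G_\delta$-subspace and a retract of a subcompact space in which all points outside $X$ are isolated.
\end{corollary}

\noindent{\bf Proof:}\quad
Theorem 3 shows that (a) implies (b). Theorem 4, with $K=X$ and $D=X\times{}^Q2$, shows that (a) implies (e). Clearly (b) implies (c), and (e) implies (d). The two remaining implications follow from the results of [BL1], [BL2] and [OV] quoted above, but we include the short proofs. Let $\mathcal B$ be a subcompact base of a space $Z\supseteq X$. Closures are taken in $Z$.

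Assume (d), say $X=\bigcap_nG_n$ with $G_n$ open and $Z=G_0\supseteq G_1\supseteq\cdots$. Let
\[Q=\{(W,n)\in\mathcal B\times\omega:W\cap X\neq\emptyset\mbox{ and }W\subseteq G_n\}\]
and $B(W,n)=W\cap X$. Put $(W,n)\ll(W',n')$ if $\overline{W'}\subseteq W$ and $n<n'$. Conditions (R1)--(R3) are immediate, and (R4) follows from the regularity of $Z$. In a nonempty directed subset of $Q$, the first coordinates form a regular filter base and the second coordinates are unbounded. The first coordinates therefore have a common point, and it lies in every $G_n$. This is (R5).

Assume (c), and let $r:Z\to X$ be a retraction. Let $Q=\{W\in\mathcal B:W\cap X\neq\emptyset\}$ and $B(W)=W\cap X$. Put $W\ll W'$ if $\overline{W'}\subseteq W\cap r^{-1}[W]$. Again (R1)--(R3) are immediate. Condition (R4) holds because $W\cap r^{-1}[W]$ is a neighbourhood of each point of $W\cap X$. A nonempty directed set $D\subseteq Q$ is a regular filter base, so there is $z\in\bigcap D$. For $W\in D$ choose $W'\in D$ with $W\ll W'$. Since $z\in W'$, we get $r(z)\in W\cap X$. This is (R5). \quad$\Box$

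\begin{corollary}
Suppose $X$ is Tychonoff and domain representable, and $w(X)\leqslant\cont$. Then there are a Tychonoff subcompact space $Z$ and a countable dense set $I$ of isolated points of $Z$ such that $Z\smallsetminus I=X$. If $X$ is zero-dimensional, then $Z$ can be chosen zero-dimensional.
\end{corollary}

\noindent{\bf Proof:}\quad
By Fact 2 take a representing triple with $|Q|=\cont$. Embed $X$ in $K=[0,1]^{\cont}$, or in $K={}^{\cont}2$ if $X$ is zero-dimensional. By the Hewitt--Marczewski--Pondiczery theorem, a product of at most $\cont$ separable spaces is separable. So $K\times{}^Q2$ has a countable dense subset $D$. Apply Theorem 4 and put $I=D\times\omega$. \quad$\Box$

\section{Towards non-subcompactness}

We now need a domain representable space of weight at most $\cont$ that is not subcompact. The one below is a variant of the spaces of Debs [D] and of Fleissner and Yengulalp [FY2], and the ideas behind Theorems 7 and 8 are theirs. We give full proofs, so that the counterexample can be checked without those papers.

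Let $P$ be the set of countable partial functions from ${}^\omega2$ to $2$. It has cardinality $\cont$ and is closed under unions of increasing $\omega$-sequences. Let
\[Y=\{(y,A):y\in{}^\omega2,\ A\subseteq{}^\omega2,\ y\notin A\}.\]
Write $\chi_A$ for the characteristic function of $A$. For $s\in{}^{<\omega}2$ and $p\in P$ put
\[[s,p]=\{(y,A)\in Y:s\subseteq y\mbox{ and }p\subseteq\chi_A\}.\]
This set is nonempty, since it contains $(y,p^{-1}\{1\})$ for any $y\supseteq s$ outside $\dom p$. Two such sets are either disjoint or intersect in a third, so they form a base for a topology on $Y$.

A point $(y,A)$ outside $[s,p]$ is separated from $[s,p]$ by an initial segment of $y$ or by one value of $\chi_A$. Hence each $[s,p]$ is clopen. These sets also separate points. So $Y$ is a zero-dimensional $T_1$ space and $w(Y)\leqslant\cont$.

\begin{theorem}
$Y$ is domain representable.
\end{theorem}

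\noindent{\bf Proof:}\quad
Let $Q$ be the set of triples $(s,p,E)$ such that $s\in{}^{<\omega}2$, $p\in P$, and $E$ is a finite set of functions from $\omega$ to ${}^\omega2$ with
\[\bigcup_{e\in E}\ran e=p^{-1}\{1\}.\]
Let $B(s,p,E)=[s,p]$. Put $(s,p,E)\ll(s',p',E')$ if
\begin{itemize}
\item[(i)] $s\subsetneq s'$, $p\subseteq p'$ and $E\subseteq E'$, and
\item[(ii)] $s'\not\subseteq e(k)$ whenever $e\in E$ and $k<|s|$.
\end{itemize}
Every pair $(s,p)$ occurs in some triple, because $p^{-1}\{1\}$ is countable. So (R1) holds. Condition (ii) is preserved when $s'$ is lengthened, which gives (R2). Condition (R3) follows from (i).

For (R4), suppose $(y,A)\in B(s_i,p_i,E_i)$ for $i=0,1$. The finitely many points $e(k)$ with $e\in E_i$ and $k<|s_i|$ belong to $A$, so they differ from $y$. Choose $s\subseteq y$, longer than $s_0$ and $s_1$, that is an initial segment of none of them. Then $q=(s,p_0\cup p_1,E_0\cup E_1)$ belongs to $Q$, it is $\ll$-above both triples, and $(y,A)\in B(q)$.

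For (R5), let $D\subseteq Q$ be nonempty and directed. The first coordinates of its members are pairwise comparable and have unbounded lengths. Let $y\in{}^\omega2$ be their union. The second coordinates are pairwise compatible. So if
\[A=\bigcup\{p^{-1}\{1\}:(s,p,E)\in D\},\]
then $\chi_A$ extends all of them. It remains to see that $y\notin A$.

Any element of $A$ is $e(k)$ for some $(s,p,E)\in D$, $e\in E$ and $k\in\omega$. Passing to a later member of $D$, we may assume that $k<|s|$. Choose $(s',p',E')\in D$ with $(s,p,E)\ll(s',p',E')$. Then $s'\subseteq y$ and $s'\not\subseteq e(k)$, so $y\neq e(k)$. Hence $(y,A)$ is a point of $Y$ lying in $B(q)$ for every $q\in D$. \quad$\Box$

\begin{theorem}
Let $\sigma$ assign to each nonempty open set $U\subseteq Y$ a nonempty open set $\sigma(U)\subseteq U$. Then there are nonempty open sets $U_k$, for $k\in\omega$, such that $U_{k+1}\subseteq\sigma(U_k)$ for all $k$ and $\bigcap_kU_k=\emptyset$. In particular $Y$ is not subcompact.
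\end{theorem}

\noindent{\bf Proof:}\quad
For $s,t\in{}^{<\omega}2$ and $p\in P$, let $\Phi(s,t,p)$ be the statement that $s\subseteq t$ and there are $p',p''\in P$ with
\[p\subseteq p'\subseteq p''\quad\mbox{and}\quad[t,p'']\subseteq\sigma([s,p']).\]
For all $s$ and $p$ there is $t$ with $\Phi(s,t,p)$. Indeed, take $p'=p$, and take a sufficiently small basic neighbourhood $[t,p'']$ of a point of $\sigma([s,p])$. Note also that if $\Phi(s,t,p)$ fails, then it fails for every extension of $p$.

\medskip

{\bf Claim 8.1}\quad There are $p^*\in P$ and $\tau:{}^{<\omega}2\to{}^{<\omega}2$ such that $\Phi(s,\tau(s),p)$ holds for all $s$ and all $p\in P$ extending $p^*$.

Proof of Claim 8.1:\quad Fix $s$ and $r\in P$. We first show that there are $t$ and $r'\supseteq r$ such that $\Phi(s,t,p)$ holds for all $p\supseteq r'$. Suppose not, and enumerate ${}^{<\omega}2$ as $\{t_j:j\in\omega\}$. Then we can choose $r\subseteq r_0\subseteq r_1\subseteq\cdots$ in $P$ so that $\Phi(s,t_j,r_j)$ fails for each $j$. But now $\Phi(s,t,\bigcup_jr_j)$ fails for every $t$, which is impossible.

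Apply this to the countably many $s$ in turn, each time extending the function obtained at the previous step. Let $\tau(s)$ be the $t$ found for $s$, and let $p^*$ be the union of the functions obtained. \quad$\Box$ (Claim 8.1)

\medskip

For $z\in{}^\omega2$ define
\[s^z_0=\emptyset,\qquad s^z_{k+1}=\tau(s^z_k)^\frown\langle z(k)\rangle,\qquad y_z=\bigcup_ks^z_k.\]
If $z$ and $z'$ first differ at $k$, then $s^z_{k+1}$ and $s^{z'}_{k+1}$ have the same length and differ in the last place. So $z\mapsto y_z$ is one-to-one. Since $\dom p^*$ is countable, we can fix $z$ with $y_z\notin\dom p^*$. Write $s_k=s^z_k$, and put
\[p_0=p^*\cup\{(y_z,1)\}.\]
Given $p_k\supseteq p^*$, use $\Phi(s_k,\tau(s_k),p_k)$ to choose $p_k\subseteq p_k'\subseteq p_{k+1}$ with
\[[\tau(s_k),p_{k+1}]\subseteq\sigma([s_k,p_k']).\]
Let $U_k=[s_k,p_k']$. Then $U_{k+1}\subseteq[\tau(s_k),p_{k+1}]\subseteq\sigma(U_k)$. If $(y,A)$ belonged to every $U_k$, then $y=y_z$. Also $y_z\in A$, because $p_0\subseteq\chi_A$. This contradicts $y\notin A$. So $\bigcap_kU_k=\emptyset$.

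Finally let $\mathcal B$ be any base of nonempty open subsets of $Y$. Choose $\sigma(U)\in\mathcal B$ with $\overline{\sigma(U)}\subseteq U$, and take the sets $U_k$ as above. Then
\[\overline{\sigma(U_{k+1})}\subseteq U_{k+1}\subseteq\sigma(U_k).\]
So $\{\sigma(U_k):k\in\omega\}$ is a regular filter base contained in $\mathcal B$, and its intersection is empty. \quad$\Box$

\begin{theorem}
There are a separable zero-dimensional subcompact space $Z$ and a countable set $I$ of isolated points of $Z$ such that the closed $G_\delta$-subspace $Z\smallsetminus I$ is not subcompact.
\end{theorem}

\noindent{\bf Proof:}\quad
The space $Y$ is zero-dimensional, has weight at most $\cont$, and is domain representable by Theorem 7. Corollary 6 gives a zero-dimensional subcompact space $Z$ and a countable dense set $I$ of isolated points with $Z\smallsetminus I=Y$. Since $I$ is open and countable, $Y$ is a closed $G_\delta$ in $Z$. By Theorem 8 it is not subcompact. \quad$\Box$

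\medskip

\noindent{\bf Remark:}\quad The set $I$ is as small as possible. The complement of a finite set is open, and open subspaces of subcompact spaces are subcompact.

\begin{corollary}
The product $Y\times{}^{\cont}2$ is subcompact, but $Y$ is not. So subcompactness passes neither to factors of products nor to retracts.
\end{corollary}

\noindent{\bf Proof:}\quad Combine Theorems 3, 7 and 8. \quad$\Box$

\medskip

\noindent{\bf Remark:}\quad This contrasts with domain representability, which passes to both [OV]. By Corollary 5, closing the class of subcompact spaces under factors, under retracts, or under $G_\delta$-subspaces gives the same class in all three cases.

\bigskip

We close with the part of the problem that this paper does not settle.

\medskip

\noindent{\bf Question:}\quad Is every {\em dense} $G_\delta$-subspace of a subcompact space subcompact?

\medskip

The space $Y$ cannot serve as a counterexample. Suppose that $X=\bigcap_nG_n$ is dense in a space $Z$ with subcompact base $\mathcal B$, where the $G_n$ are open and decreasing. For a nonempty open set $U\subseteq X$, let $U^*$ be the largest open subset of $Z$ whose trace on $X$ is $U$. Let $n(U)$ be the least $n$ with $U^*\not\subseteq G_n$, or $0$ if there is none. Choose $W(U),W'(U)\in\mathcal B$ with
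\[\overline{W'(U)}\subseteq W(U)\subseteq\overline{W(U)}\subseteq U^*\cap G_{n(U)},\]
and put $\sigma(U)=W'(U)\cap X$.

If $U_{k+1}\subseteq\sigma(U_k)$ for all $k$, then the density of $X$ gives $U^*_{k+1}\subseteq\overline{W'(U_k)}\subseteq W(U_k)$. So the sets $W(U_k)$ form a regular filter base and have a common point. Either some $U_k^*$ is contained in $X$, or the numbers $n(U_k)$ strictly increase. In both cases the common point lies in $X$, and hence in every $U_k$. Thus the first conclusion of Theorem 8 fails for $X$, and a dense counterexample would have to fail subcompactness for a different reason.

\end{document}
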